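\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}
\newtheorem{examples}[lemma]{\sc Examples}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\ddh}{\partial_{\hbar}}

\title{Simply connected manifolds not dominated by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geqslant 29$, we construct a closed simply connected manifold which receives no map of non-zero degree from a product of two closed manifolds of positive dimension. This answers a question of Kotschick and L\"oh in the negative. The obstruction is obtained by differentiating the prismatic decomposition of a dominant map, in the manner of Kaledin classes. The same method characterizes the simply connected manifolds dominated by a product with a circle, and shows that they include all the formal ones.
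\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Maps of non-zero degree provide a way to compare closed oriented manifolds of the same dimension: one says that $N$ \emph{dominates} $M$ if there exists such a map $N\to M$. By a theorem of Thom \cite{Tho54}, every rational homology class is, up to a multiple, the image of the fundamental class of a manifold. One may then ask whether this manifold can be chosen of a simple form. Gromov suggested in \cite{Gro99} that products should not suffice, that is, that many manifolds $M$ admit no map of non-zero degree
\[X\times Y\longrightarrow M\ ,\qquad \dim X\geqslant 1\ ,\quad \dim Y\geqslant 1\ .\]
When such a map exists, $M$ is said to be \emph{dominated by a product}. \bigskip

\noindent\textbf{Domination by products.} Kotschick and L\"oh confirmed this expectation in \cite{KL09}. Their obstruction starts from the fact that the images of $\pi_1(X)$ and $\pi_1(Y)$ in $\pi_1(M)$ commute, and it applies for instance to negatively curved manifolds. The three-dimensional case was then settled by Kotschick and Neofytidis \cite{KN13}. These arguments need an infinite fundamental group, and Kotschick and L\"oh raised the following question, see \cite{KL09} and \cite{Neo14}.
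\begin{center}
\emph{Is every closed manifold with finite fundamental group dominated by a product?}
\end{center}
Passing to the universal cover reduces it to the simply connected case. The answer is positive in dimension four \cite{KL09}, and in dimension five by the work of Neofytidis \cite{Neo14}. To our knowledge, no counterexample was known in any dimension. One difficulty is that the factors $X$ and $Y$ are arbitrary: there is no control on their dimensions, their Betti numbers or their fundamental groups. \bigskip

\noindent\textbf{Kaledin classes.} Our use of Euler-type derivations draws on the obstruction theory to formality initiated by Kaledin \cite{Kal07}, in the form given to it by Emprin \cite{Emp24}. A weight-graded structure is spread out into a one-parameter family, its \emph{prismatic decomposition}, by recording the weights with a variable $\hbar$. This family is then differentiated with respect to $\hbar$. For the structure transferred to the cohomology of a dg algebra in characteristic zero, the derivative defines the \emph{Kaledin class}, which is zero exactly when the algebra is formal. Being linear, such obstructions can be moved along dominant maps by Poincar\'e duality. This is how Milivojevi\'c, Stelzig and Zoller proved that formality is preserved under domination \cite{MSZ23}, see also \cite{Emp26}. \bigskip

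\noindent\textbf{Differentiating a dominant map.} We apply a similar procedure to a map instead of an algebraic structure. The cohomology of $X\times Y$ has a weight-grading, given by the degree along $Y$. A map $X\times Y\to M$ thus has a prismatic decomposition, in which the fundamental class of $M$ becomes a multiple of $\hbar^{\dim Y}$. We use its derivatives in two ways.
\begin{itemize}
\item[$\centerdot$] If the Kaledin class of $Y$ vanishes, the first derivative yields a derivation of the minimal model of $M$ which rescales the fundamental class. Some manifolds have no such derivation. For them, both factors must be non-formal, and so of dimension at least three.
\item[$\centerdot$] For other manifolds, the cup product encodes solutions of the equation $P^3=Q^2$, which become polynomial in $\hbar$. The third and fourth derivatives then force one of the factors to have dimension at most two.
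\end{itemize}
A connected sum inherits both constraints, and they are incompatible. \bigskip

\noindent\textbf{Outline of the paper.} Section \ref{sec1} deals with the first derivative. We call \emph{scaling} a derivation of the minimal model of $M$ which acts non-trivially on the top cohomology, and we prove the following criterion. \bigskip

\noindent\textbf{Theorem \ref{circle}.} \textit{A closed simply connected manifold is dominated by a product with a formal factor if and only if it admits a scaling derivation. In this case, it is dominated by a product with a circle. This applies to every formal closed simply connected manifold.} \bigskip

\noindent In particular, the question has a positive answer in dimension six. In Section \ref{sec2}, we construct manifolds without scaling derivations. The idea of imposing incompatible weights on the fundamental class is borrowed from the inflexible algebras and manifolds of Arkowitz--Lupton \cite{AL00} and Crowley--L\"oh \cite{CL15}. Section \ref{sec3} contains the main new ingredient, Theorem \ref{factors}, which bounds the dimension of one factor. The two constructions are combined in Section \ref{sec4}. \bigskip

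\noindent\textbf{Theorem \ref{main}.} \textit{For every $n\geqslant 29$, there exists a closed simply connected smooth $n$-manifold which is not dominated by a product.} \bigskip

\noindent We do not claim that the bound on $n$ is optimal, and we leave the dimensions $7\leqslant n\leqslant 28$ undecided. \bigskip

\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item[$\centerdot$] Manifolds are closed, connected and oriented, unless stated otherwise.
\item[$\centerdot$] Homology, cohomology and tensor products are taken over $\QQ$. The Koszul sign rule is in force.
\item[$\centerdot$] We write ``cdga'' for ``commutative differential graded algebra''. Differentials have degree $+1$, and $\Lambda V$ is the free graded commutative algebra on $V$.
\item[$\centerdot$] Our reference for Sullivan models and for the functor $\APL$ is \cite{FHT01}.
\end{itemize}

\section{Prismatic decomposition of a dominant map}\label{sec1}

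In this section, we determine which simply connected manifolds are dominated by a product having a formal factor. We first collect the standard facts used in the paper.

\subsection{Recollections on rational homotopy theory}

A space $Y$ is \emph{formal} if $\APL(Y)$ is related to $(H^*(Y),0)$ by a zig-zag of quasi-isomorphisms of cdgas.

\begin{examples}\label{formal}$\leavevmode$
\begin{enumerate}
\item Compact K\"ahler manifolds are formal, by \cite{DGMS75} and the descent of formality from $\mathbb{R}$ to $\QQ$ \cite[Theorem~12.1]{Sul77}. This covers oriented surfaces. As the circle is formal too, every manifold of dimension one or two is formal.
\item Simply connected manifolds of dimension at most six are formal \cite{NM78}.
\end{enumerate}
\end{examples}

Let $A$ be a cdga and let $E$ be a dg $A$-module. The derivations $A\to E$ form a complex $\Der(A,E)$. Its cocycles of degree zero, which are the derivations of degree zero commuting with the differentials, will be called \emph{chain derivations}.

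\begin{lemma}\label{der}
If $A=(\Lambda V,d)$ is a Sullivan algebra, the functor $\Der(A,-)$ preserves quasi-isomorphisms.
\end{lemma}

\begin{proof}
We have $\Der(A,E)=\Hom_A(\Omega_A,E)$, where the module of K\"ahler differentials $\Omega_A\cong A\otimes V$ is semifree. The result follows from \cite[Proposition~6.7]{FHT01}.
\end{proof}

\begin{proposition}[Realization of homology classes]\label{realization}
Let $K$ be a simply connected CW complex of finite type, let $n\geqslant 5$, and let $z\in H_n(K)$. There exist a simply connected smooth $n$-manifold $M$ and a map $g:M\to K$ such that
\begin{itemize}
\item[$\centerdot$] $g_*[M]$ is a multiple of $z$ by a non-zero rational number;
\item[$\centerdot$] $\pi_i(g)$ is an isomorphism for $i<\lfloor n/2\rfloor$.
\end{itemize}
\end{proposition}

\begin{proof}
The framed bordism of $K$ is its stable homotopy, which coincides rationally with its homology \cite{Ser53}. So a multiple of $z$ is represented by a map from a stably framed manifold, possibly disconnected. Surgery below the middle dimension \cite[Theorem~1.2]{Wal99}, applied over the $(n+1)$-skeleton of $K$, makes this map $\lfloor n/2\rfloor$-connected without changing its bordism class.
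\end{proof}

\subsection{The first derivative}

The next definition is the one used for gauge transformations in \cite[Section~2.4]{Emp24}.

\begin{definition}[Prismatic decomposition]
Let $R=\bigoplus_{j\geqslant 0}R^{(j)}$ be an algebra with a weight-grading. The \emph{prismatic decomposition} is the morphism of algebras
\[\D:R\longrightarrow R[\hbar]\ ,\qquad \D(r)\coloneqq r^{(0)}+r^{(1)}\hbar+r^{(2)}\hbar^2+\cdots\ .\]
If $R$ has a differential which preserves the weight, then $\D$ is a chain map. We denote by $\ddh$ the derivative with respect to $\hbar$.
\end{definition}

\begin{definition}[Scaling derivation]
Let $M$ be a simply connected $n$-manifold with minimal model $A$. A \emph{scaling derivation} of $M$ is a chain derivation $\theta:A\to A$ which acts on $H^n(A)\cong\QQ$ by a non-zero scalar.
\end{definition}

\begin{theorem}\label{circle}
For a simply connected manifold $M$ of dimension $n\geqslant 2$, the following assertions are equivalent.
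\begin{enumerate}
\item $M$ is dominated by $N\times S^1$, for some manifold $N$.
\item $M$ is dominated by a product $X\times Y$ in which $Y$ is formal and $\dim Y\geqslant 1$.
\item $M$ admits a scaling derivation.
\end{enumerate}
They are satisfied whenever $M$ is formal.
\end{theorem}

\noindent The main step is the following proposition. Its use of Poincar\'e duality follows \cite{MSZ23}.

\begin{proposition}\label{transmission}
Let $M$ be a simply connected $n$-manifold with minimal model $A$, and let $f:X\times Y\to M$ be a map of non-zero degree, where $X$ may be a point. If $Y$ is formal of dimension $q$, there is a chain derivation of $A$ which acts on $H^n(A)$ as multiplication by $q$.
\end{proposition}

\begin{proof}
Let us set $R\coloneqq \APL(X)\otimes H^*(Y)$. Since $Y$ is formal, the K\"unneth theorem provides a zig-zag of quasi-isomorphisms between $\APL(X\times Y)$ and $R$. As $A$ is a Sullivan algebra, the map $f$ is represented by a morphism of cdgas
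\[\varphi:A\longrightarrow R\ ,\]
and $H^n(\varphi)$ is an isomorphism between one-dimensional spaces. We give weight $j$ to $\APL(X)\otimes H^j(Y)$. The differential of $R$ preserves the weight, so that $\D\circ\varphi$ is a morphism of cdgas. Its derivative at $\hbar=1$,
\[\Theta\coloneqq \ddh(\D\circ\varphi)\big|_{\hbar=1}=\sum_{j}j\,\varphi^{(j)}\ ,\]
is therefore a chain derivation from $A$ to the $A$-module $R$. Choose a linear form $\tau:R^n\to\QQ$ which vanishes on coboundaries and is non-zero on $H^n(R)$. This last space is $H^{n-q}(X)\otimes H^q(Y)$, which has weight $q$. Hence every cocycle $\omega\in A^n$ satisfies
\begin{equation}\label{weight}
\tau(\Theta(\omega))=q\,\tau(\varphi(\omega))\ .
\end{equation}

It remains to turn $\Theta$ into a derivation with values in $A$. Let $A^{\vee}$ be the dg $A$-module given in degree $i$ by $\Hom(A^{n-i},\QQ)$, with
\[(a\cdot\xi)(b)\coloneqq(-1)^{|a||\xi|}\xi(ab)\qquad\text{and}\qquad (d\xi)(b)\coloneqq-(-1)^{|\xi|}\xi(db)\ .\]
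The formula $\rho(r)(b)\coloneqq\tau(r\,\varphi(b))$ defines a morphism of dg $A$-modules $\rho:R\to A^{\vee}$. By Poincar\'e duality for $M$, the composite $\rho\varphi:A\to A^{\vee}$ is a quasi-isomorphism. Lemma \ref{der} then gives a chain derivation $\theta:A\to A$ and a derivation $\sigma:A\to A^{\vee}$ of degree $-1$ such that
\[\rho\varphi\theta-\rho\Theta=d\sigma+\sigma d\ .\]
Let us apply both sides to a cocycle $\omega\in A^n$ and evaluate the resulting linear forms on $1\in A^0$. The right-hand side gives $\pm\sigma(\omega)(d1)=0$. Using (\ref{weight}), we obtain
\[\tau\varphi(\theta(\omega))=\tau(\Theta(\omega))=q\,\tau\varphi(\omega)\ .\]
Since $\tau\varphi$ is non-zero on $H^n(A)$, the derivation $\theta$ acts on this line by $q$.
\end{proof}

\begin{remark}[The role of the Kaledin class]
Let us explain what happens for a general $Y$; this is not needed in the sequel. The cohomology $H^*(Y)$ carries transferred operations $m_k$ of degree $2-k$. Multiplication by $\hbar^j$ in degree $j$ takes them to the operations $\hbar^{2-k}m_k$, which form the prismatic decomposition of this structure in the variable $\hbar^{-1}$. Thus the target of $\D\circ\varphi$ varies with $\hbar$, and its variation is measured by the Kaledin class of $Y$. By \cite{Emp24}, the hypothesis of Proposition \ref{transmission} amounts to the vanishing of this class.
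\end{remark}

\begin{proof}[Proof of Theorem \ref{circle}]
Point (1) implies Point (2) since the circle is formal, and Point (2) implies Point (3) by Proposition \ref{transmission}. If $M$ is formal, the same proposition applied to the identity of $M$, with $X$ a point, gives Point (3).

Suppose that $\theta$ is a scaling derivation of the minimal model $A=(\Lambda V,d)$, and let $\omega$ be a cocycle generating $H^n(A)$. By \cite{VS76}, see also \cite[Chapter~5]{FOT08}, the free loop space $LM$ has the model
\[(\Lambda V\otimes\Lambda sV,d)\ ,\qquad d(sv)=-s(dv)\ ,\]
where $s$ is the derivation of degree $-1$ such that $s(v)=sv$ and $s(sv)=0$. The evaluation map $S^1\times LM\to M$ is represented by $a\mapsto a+t\,s(a)$, where $t$ generates $H^1(S^1)$. Let $\iota$ be the derivation of degree $1$ of this model defined by
\[\iota(v)\coloneqq 0\qquad\text{and}\qquad\iota(sv)\coloneqq\theta(v)\ .\]
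We have $\iota s=\theta$ on $A$. Since $\theta$ commutes with $d$, the derivation $d\iota+\iota d$ vanishes on the generators, and so is zero. If $s(\omega)$ were exact, then $\theta(\omega)=\iota s(\omega)$ would be exact in $\Lambda V\otimes\Lambda sV$, and hence in its quotient $A$. This is not the case, so $s(\omega)$ defines a non-zero class in $H^{n-1}(LM)$. By Thom's theorem \cite{Tho54}, it evaluates non-trivially on some map $N\to LM$ from a manifold of dimension $n-1$. The adjoint map $S^1\times N\to M$ has non-zero degree.
\end{proof}

\begin{remark}
The passage from an Euler-type derivation to a class on the free loop space is familiar from the dilations of Seidel and Solomon \cite{SS12}. By Examples \ref{formal}, Theorem \ref{circle} applies to all simply connected manifolds of dimension between two and six, and to all simply connected compact K\"ahler manifolds.
\end{remark}

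\section{Manifolds without scaling derivations}\label{sec2}

This section provides manifolds which cannot be dominated by a product with a formal factor. Their fundamental class is represented in several ways, with weights that no derivation can match simultaneously.

\begin{theorem}\label{rigid}
For every $n\geqslant 15$, there exists a simply connected smooth $n$-manifold $M_0$ which admits no scaling derivation.
\end{theorem}

Let $x_1,\dots,x_4$ be the standard generators of the cohomology of $(\mathbb{CP}^{\infty})^4$. Let $K$ be the homotopy fiber of the map
\[(\mathbb{CP}^{\infty})^4\longrightarrow K(\ZZ,4)^6\]
classifying the six products $x_ix_j$ with $i<j$. It is simply connected and of finite type, and its minimal model is
\[A_0\coloneqq\Lambda(x_i,y_{ij})\ ,\qquad |x_i|=2\ ,\quad |y_{ij}|=3\ ,\qquad dx_i=0\ ,\quad dy_{ij}=x_ix_j\ ,\]
where $y_{ij}=y_{ji}$ is defined for $i\neq j$. For distinct indices $i,j,k$, the element
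\[c_{ijk}\coloneqq x_iy_{jk}-x_jy_{ik}\]
is a cocycle of degree $5$.

\begin{definition}[Test cocycles]
Let $n\geqslant 15$. The \emph{test cocycles} of degree $n$ are
\begin{itemize}
\item[$\centerdot$] if $n=2m$, the four elements $x_i^m$ and the element $x_1^{m-5}c_{123}\,c_{124}$;
\item[$\centerdot$] if $n=2m+1$, the elements $x_i^{m-2}c_{ijk}$, for all distinct $i,j,k$, and the element $x_1^{m-7}c_{123}\,c_{124}\,c_{134}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{nonzero}
Every test cocycle has a non-zero class in $H^n(A_0)$.
\end{lemma}

\begin{proof}
Fix $i$. Sending $x_j$ and $y_{ij}$ to zero, for all $j\neq i$, defines a morphism of cdgas
\[A_0\longrightarrow\big(\QQ[x_i]\otimes\Lambda(y_{jk}\mid j,k\neq i),\,0\big)\ ,\]
which takes $c_{ijk}$ to $x_iy_{jk}$. For a suitable $i$, a given test cocycle is sent to a non-zero monomial. The differential of the target is zero, so this cocycle is not exact.
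\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
There are finitely many test cocycles. By Lemma \ref{nonzero}, we can choose $z\in H_n(K)$ which pairs non-trivially with each of them. Let $g:M_0\to K$ be given by Proposition \ref{realization}, and let $A$ be the minimal model of $M_0$. As $g$ induces isomorphisms on $\pi_i$ for $i\leqslant 4$, it is represented by a morphism $A_0\to A$ which is bijective in degrees at most $4$. We keep the same names for the elements of $A_0$ and their images. Each test cocycle now generates $H^n(A)$.

Let $\theta$ be a chain derivation of $A$, and let $\lambda$ be the scalar by which it acts on $H^n(A)$. For degree reasons, we have $\theta(x_i)=\sum_k a_{ik}x_k$, and $\theta(y_{ij})$ is a linear combination of the $y_{kl}$. The element
\[\theta(x_ix_j)=d\theta(y_{ij})\]
is thus a combination of square-free monomials. Its coefficient on $x_j^2$ is $a_{ij}$, which has to vanish for $i\neq j$. Setting $w_i\coloneqq a_{ii}$ and using that $d$ is injective in degree $3$, we find
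\[\theta(x_i)=w_ix_i\ ,\qquad\theta(y_{ij})=(w_i+w_j)y_{ij}\ ,\qquad\theta(c_{ijk})=(w_i+w_j+w_k)c_{ijk}\ .\]
So every test cocycle is an eigenvector of $\theta$, and its eigenvalue must be $\lambda$.
\begin{itemize}
\item[$\centerdot$] Let $n=2m$. The cocycles $x_i^m$ show that the $w_i$ have a common value $w$, with $mw=\lambda$. The last test cocycle gives $(m+1)w=\lambda$.
\item[$\centerdot$] Let $n=2m+1$. We have $(m-1)w_i+w_j+w_k=\lambda$ for all distinct $i,j,k$. Replacing $k$ by the fourth index shows that the $w_i$ have a common value $w$, and then $(m+1)w=\lambda$. The last test cocycle gives $(m+2)w=\lambda$.
\end{itemize}
In both cases, we get $w=0$ and $\lambda=0$.
\end{proof}

\section{Higher derivatives and the dimension of the factors}\label{sec3}

We now establish an obstruction of the opposite kind, which excludes the products whose two factors have dimension at least three. It only involves cohomology rings.

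\subsection{The collapsed torus}

\begin{definition}[Collapsed torus]
Let $n\geqslant 2$ and give the torus $T^n$ its product cell structure. The \emph{collapsed torus} $Z$ is the quotient of $T^n$ by its $1$-skeleton.
\end{definition}

The complex $Z$ has no $1$-cell, so it is simply connected. Let us write $H^*(T^n)=\Lambda(e_1,\dots,e_n)$, with $|e_i|=1$. The cellular differential of $T^n$ is zero, and the quotient map identifies $H^*(Z)$ with the subalgebra
\[\QQ\oplus\Lambda^{\geqslant 2}(e_1,\dots,e_n)\ .\]
The classes $e_i$ have disappeared, but the relations between their products remain.

\begin{theorem}\label{factors}
Let $n\geqslant 29$, and let $X$ and $Y$ be manifolds of dimensions $p$ and $q$ with $p+q=n$. Suppose that there is a map
\[X\times Y\longrightarrow Z\vee Z\]
whose composites with the two projections to $Z$ are both non-zero on $H^n$. Then $p\leqslant 2$ or $q\leqslant 2$.
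\end{theorem}

\begin{remark}
One copy of $Z$ would not be enough, in view of the quotient map $T^p\times T^q\to Z$.
\end{remark}

\noindent The proof of Theorem \ref{factors} rests on two lemmas about polynomials, which are the object of the next subsection.

\subsection{Polynomial points of the cusp}

In this subsection, $S$ is a commutative $\QQ$-algebra, which may have nilpotent elements. The first lemma is the classical argument behind McCoy's theorem on zero divisors \cite{McC42}.

\begin{lemma}\label{mccoy}
Let $F=\sum_j F_j\hbar^j$ and $G=\sum_j G_j\hbar^j$ be polynomials in $S[\hbar]$ such that $FG=0$. Then $F_0^{\,j+1}G_j=0$ for all $j\geqslant 0$.
\end{lemma}

\begin{proof}
Multiply the relation $F_0G_j+\sum_{i<j}F_{j-i}G_i=0$ by $F_0^{\,j}$ and use induction on $j$.
\end{proof}

\begin{lemma}\label{cusp}
Let $P=a+b\hbar+c\hbar^2$ and $Q$ be polynomials in $S[\hbar]$ such that
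\[\deg Q\leqslant 3\qquad\text{and}\qquad P^3=Q^2\ .\]
For $n\geqslant 2$, set $U_n\coloneqq P^iQ^j$, where $i,j\geqslant 0$ are any integers with $2i+3j=n$.
\begin{enumerate}
\item If $a^4=c^4=0$, then $U_n=0$ for all $n\geqslant 29$.
\item If $c=0$ and $\deg Q\leqslant 2$, then $\ddh^3U_n=0$ for all $n\geqslant 15$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $P^3=Q^2$ ensures that $U_n$ is well defined, and we have $U_kU_l=U_{k+l}$. We are going to differentiate $Q$ as if it were $P^{3/2}$. Define polynomials $W_k$ by
\[W_0\coloneqq 1\ ,\qquad W_{k+1}\coloneqq P\,\ddh W_k+\left(\tfrac32-k\right)(\ddh P)\,W_k\ .\]
We claim that, for all $k\geqslant 0$,
\begin{equation}\label{derivatives}
P^{k+2}\,\ddh^kQ=P^2Q\,W_k\ .
\end{equation}
This is clear for $k=0$. Differentiating $Q^2=P^3$ and multiplying by $Q/2$ gives
\begin{equation}\label{first}
P^3\,\ddh Q=\tfrac32\,P^2Q\,\ddh P\ .
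\end{equation}
Suppose that (\ref{derivatives}) holds for $k$. Differentiate it and multiply by $P$. Using (\ref{derivatives}) on the left-hand side and (\ref{first}) on the right-hand side, we get
\[P^{k+3}\,\ddh^{k+1}Q+(k+2)\,P^2Q\,(\ddh P)\,W_k=\tfrac72\,P^2Q\,(\ddh P)\,W_k+P^3Q\,\ddh W_k\ ,\]
which is (\ref{derivatives}) for $k+1$.

Let $\Delta\coloneqq b^2-4ac$. From $(\ddh P)^2=\Delta+4cP$ and $\ddh^2P=2c$, one computes successively
\[W_1=\tfrac32\,\ddh P\ ,\qquad W_2=6cP+\tfrac34\Delta\ ,\qquad W_3=\left(3cP-\tfrac38\Delta\right)\ddh P\ ,\qquad W_4=\tfrac{9}{16}\Delta^2\ .\]

Let us prove Point (1). Since $\ddh^4Q=0$, Equation (\ref{derivatives}) for $k=4$ reads $\Delta^2U_7=0$. The coefficients of $P^{10}$ are homogeneous of degree $10$ in $a,b,c$. Substituting $b^2=\Delta+4ac$, we can write them as linear combinations of monomials
\[a^ic^jb^{r}\Delta^l\ ,\qquad r\leqslant 1\ ,\quad i+j+r+2l=10\ .\]
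If $l\leqslant 1$, then $i+j\geqslant 7$ and the monomial vanishes, because $a^4=c^4=0$. Thus $P^{10}$ is a multiple of $\Delta^2$, and $U_{27}=P^{10}U_7=0$. For $n\geqslant 29$, we get $U_n=U_{27}U_{n-27}=0$.

Let us prove Point (2). As $c=0$, we have $\ddh P=b$, each $W_k$ is a rational multiple of $b^k$, and $W_3=-\tfrac38b^3$. Since $\ddh^3Q=0$, Equation (\ref{derivatives}) for $k=3$ reads $b^3U_7=0$. For $n\geqslant 15$, it follows that
\[b^3U_{n-6}=b^3U_7\,U_{n-13}=0\ .\]
So it is enough to check that $\ddh^3U_n$ is a rational multiple of $b^3U_{n-6}$. This is immediate if $n=2m$, since $U_n=P^m$. If $n=2m+3$, then $m\geqslant 6$ and $U_n=P^mQ$. By the Leibniz rule, $\ddh^3U_n$ is a rational combination of the terms
\[b^{3-k}P^{m-3+k}\,\ddh^kQ\overset{(\ref{derivatives})}{=}b^{3-k}\,W_k\,P^{m-3}Q\ ,\qquad 0\leqslant k\leqslant 3\ ,\]
and each of them is a rational multiple of $b^3P^{m-3}Q=b^3U_{n-6}$.
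\end{proof}

\subsection{Bounding one of the factors}

To apply these lemmas, we gather the odd classes $e_i$ into a single even element by means of auxiliary odd variables.

\begin{proof}[Proof of Theorem \ref{factors}]
The two copies of $Z$ give two morphisms of algebras
\[\varphi,\varphi':H^*(Z)\longrightarrow H^*(X)\otimes H^*(Y)\ .\]
Both are non-zero on $e_1\cdots e_n$. Classes of positive degree coming from different summands of a wedge have zero product, so that
\begin{equation}\label{wedge}
\varphi(\alpha)\,\varphi'(\beta)=0\qquad\text{whenever }|\alpha|>0\text{ and }|\beta|>0\ .
\end{equation}

Let $E\coloneqq\Lambda(\varepsilon_1,\dots,\varepsilon_n)$ and $E'\coloneqq\Lambda(\varepsilon'_1,\dots,\varepsilon'_n)$ be exterior algebras on generators of degree one. Let $S$ be the part of even total degree of
\[E\otimes E'\otimes H^*(X)\otimes H^*(Y)\ .\]
It is a commutative $\QQ$-algebra, which we weight-grade by the degree in $H^*(Y)$. Consider the element
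\[e\coloneqq\varepsilon_1\otimes e_1+\cdots+\varepsilon_n\otimes e_n\in E\otimes H^*(T^n)\ .\]
Its summands are even and square to zero, so $e^n=\pm\,n!\,\varepsilon_1\cdots\varepsilon_n\otimes e_1\cdots e_n$. For $k\geqslant 2$, the power $e^k$ lies in $E\otimes H^k(Z)$, and we can set
\[u_k\coloneqq(\mathrm{id}\otimes\varphi)(e^k)\in S\qquad\text{and}\qquad U_k\coloneqq\D(u_k)\in S[\hbar]\ .\]
The polynomial $U_k$ has degree at most $k$, and $U_kU_l=U_{k+l}$. Hence
\[P\coloneqq U_2=a+b\hbar+c\hbar^2\qquad\text{and}\qquad Q\coloneqq U_3\]
satisfy the standing hypotheses of Lemma \ref{cusp}, with the same meaning for $U_n$. As $H^n(X\times Y)$ has weight $q$, we have
\begin{equation}\label{top}
U_n=u_n\hbar^q\ ,\qquad u_n\neq 0\ .
\end{equation}
The same construction with $E'$ and $\varphi'$ gives polynomials $U'_k$, $P'$ and $Q'$ having the same properties; here the prime does not denote a derivative. By (\ref{wedge}), we have
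\[PP'=PQ'=0\ .\]

By (\ref{top}) and Point (1) of Lemma \ref{cusp}, the elements $a^4$ and $c^4$ are not both zero. Exchanging $X$ and $Y$ exchanges the roles of $a$ and $c$, so we may suppose that $a^4\neq 0$. We are going to show that $q\leqslant 2$. Let $\gamma$ be either the coefficient of $\hbar^2$ in $P'$ or the coefficient of $\hbar^3$ in $Q'$. Lemma \ref{mccoy} gives
\[a^4\gamma=0\ .\]
The element $a$ has degree zero along $Y$, and $\gamma$ has degree zero along $X$. Since $X$ and $Y$ are connected, this means that
\[a^4\in E\otimes H^*(X)\qquad\text{and}\qquad\gamma\in E'\otimes H^*(Y)\ .\]
Multiplication identifies the tensor product of these two subalgebras with the whole algebra. As $a^4\neq 0$, we conclude that $\gamma=0$. Therefore $\deg P'\leqslant 1$ and $\deg Q'\leqslant 2$, and Point (2) of Lemma \ref{cusp} shows that $\ddh^3U'_n=0$. But $U'_n$ is a non-zero multiple of $\hbar^q$, as in (\ref{top}). Hence $q\leqslant 2$.
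\end{proof}

\section{Non-domination results}\label{sec4}

This last section puts the two obstructions together.

\begin{theorem}\label{main}
For every $n\geqslant 29$, there exists a closed simply connected smooth $n$-manifold which is not dominated by a product.
\end{theorem}

\begin{proof}
Let $M_0$ be the manifold of Theorem \ref{rigid}. Applying Proposition \ref{realization} to a generator of $H_n(Z)$, we obtain a simply connected smooth $n$-manifold $M_1$ and a map $M_1\to Z$ which is non-zero on $H^n$. Consider the connected sum
\[M\coloneqq M_0\,\#\,M_1\,\#\,M_1\ .\]
It is simply connected, and it comes with a collapse map $M\to M_0\vee M_1\vee M_1$ which has degree one onto each summand.

Suppose that there is a map $X\times Y\to M$ of non-zero degree, where $X$ and $Y$ have positive dimension. The composite
\[X\times Y\longrightarrow M\longrightarrow M_1\vee M_1\longrightarrow Z\vee Z\]
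satisfies the hypothesis of Theorem \ref{factors}. So one of the factors, say $Y$, has dimension $q\in\{1,2\}$, and it is formal by Examples \ref{formal}. The composite $X\times Y\to M\to M_0$ also has non-zero degree. By Proposition \ref{transmission}, the manifold $M_0$ admits a scaling derivation, which contradicts Theorem \ref{rigid}.
\end{proof}

Recall that a manifold is \emph{rationally inessential} if its fundamental class has zero image in the rational homology of its fundamental group. The obstruction of \cite{KL09} says nothing about such manifolds. The next statement shows that no condition on their fundamental group can guarantee domination by a product.

\begin{corollary}
Let $\pi$ be a finitely presented group and let $n\geqslant 29$. There exists a rationally inessential smooth $n$-manifold with fundamental group $\pi$ which is not dominated by a product.
\end{corollary}

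\begin{proof}
Embed a finite $2$-complex with fundamental group $\pi$ in $\mathbb{R}^{n+1}$, and let $N$ be the boundary of a smooth regular neighborhood. Then $\pi_1(N)\cong\pi$, and the classifying map of $N$ factors through the $2$-complex up to homotopy. Let $M$ be the manifold of Theorem \ref{main}. The connected sum $N\# M$ has fundamental group $\pi$ and is rationally inessential. It dominates $M$, so it is not dominated by a product.
\end{proof}

\begin{remark}
By Theorem \ref{circle}, a simply connected manifold which is not dominated by a product is never formal. The appeal to structure beyond the cohomology ring in Section \ref{sec2} is therefore unavoidable.
\end{remark}

\end{document}
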